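# Brauer-friendly categories up to homotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biland parametrised the indecomposable Brauer-friendly modules of a block by means of slash functors. We extend his parametrisation to complexes, and lift it to triangle equivalences between the homotopy categories of different Brauer-friendly categories. These equivalences commute with all slash functors up to shift, and we determine exactly when they exist. Over a field of odd characteristic, all the categories that Biland attaches to the Dade group of the fusion system become equivalent, in this sense, to the category of p-permutation modules. We deduce that, for odd p, every Rickard complex whose terms have endopermutation sources is isomorphic in the derived category to a splendid Rickard complex.

## 1. Introduction

Let $\mathcal O$ be a complete discrete valuation ring with algebraically closed residue field $k$ of characteristic $p$. We allow $\mathcal O=k$. Modules over $\mathcal OG$ are $\mathcal O$-free of finite rank. Complexes are bounded unless stated otherwise, and $[n]$ raises homological degrees by $n$. A complex is *minimal* if it has no nonzero contractible summand. We write $E(P)$ for the Brauer quotient, and $L\mid M$ if $L$ is isomorphic to a direct summand of $M$.

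Fix a block algebra $B=\mathcal OGe$, a maximal subpair $(D,e_D)$, the corresponding fusion system $\mathcal F$, and a corresponding source idempotent $i\in B^D$. For $Q\le D$, let $e_Q$ be the block with $(Q,e_Q)\le(D,e_D)$. For any $e$-subpair $(P,\varepsilon)$, put $\bar N(P,\varepsilon)=N_G(P,\varepsilon)/P$. We do not distinguish blocks from their reductions to $k$.

### Previously known results

A $B$-module is *Brauer-friendly* if its indecomposable summands have compatible fusion-stable endopermutation sources. A *Brauer-friendly category* consists of pairwise compatible Brauer-friendly modules. Biland's main theorems [1, Theorems 15 and 20] are the following.

**(B1)** Every Brauer-friendly category has a $(P,\varepsilon)$-*slash functor* $\mathrm{Sl}=\mathrm{Sl}_{(P,\varepsilon)}$. It consists of $k\bar N(P,\varepsilon)\varepsilon$-modules $\mathrm{Sl}\,M$ and isomorphisms
$$\mathrm{Hom}_{\mathcal O}(\varepsilon L,\varepsilon M)(P)\cong \mathrm{Hom}_k(\mathrm{Sl}\,L,\mathrm{Sl}\,M)$$
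which respect identities, composition, the left and right actions of $C_G(P)$, and conjugation by $N_G(P,\varepsilon)$. It is unique up to isomorphism and twisting by a linear character of $N_G(P,\varepsilon)/PC_G(P)$.

**(B2)** If the category contains all sums of modules with source triple $(P,\varepsilon,U)$, then $\mathrm{Sl}$ induces a bijection from the indecomposable modules with that source triple to the indecomposable projective $k\bar N(P,\varepsilon)\varepsilon$-modules, up to isomorphism.

These theorems are still used in this form, for example in [16]. The closest later work concerns Rickard's endosplit $p$-permutation resolutions [14].

- Miller [11] characterised these as the complexes of $p$-permutation modules whose Brauer quotients each have homology in at most one degree, and he classified them.
- Huang [7] constructed fusion-stable resolutions. With a theorem of Linckelmann [10, 9.11.5], he deduced that two blocks are splendidly Rickard equivalent if they are *Morita* equivalent via a bimodule with endopermutation source in $D_k^\Omega(D)$. Here $D_k^\Omega(D)$ is the subgroup of the Dade group $D_k(D)$ generated by relative syzygies.
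- Huang [8] showed that this fails for a source outside $D^\Omega_k(Q_8)$.

### New results

For an endopermutation module $V$ of a $p$-group $P$, let $\langle V\rangle$ be the category of summands of the modules $V\otimes\mathcal OX$, with $X$ a finite $P$-set. Put
$$\mathrm{supp}\,V=\{Q\le P:\mathrm{End}_{\mathcal O}(V)(Q)\ne0\}.$$
As usual, $V$ is *capped* if $P\in\mathrm{supp}\,V$. Call an endopermutation $\mathcal OD$-module $V$ *stable* if $\langle\mathrm{Res}_\varphi V\rangle=\langle\mathrm{Res}_QV\rangle$ for all $\varphi\in\mathrm{Hom}_{\mathcal F}(Q,D)$. For stable $V$, let
$$\mathbf M(V)=\{B\text{-modules }M: iM\in\langle V\rangle\}.$$
By Lemma 5 below, these categories are Brauer-friendly, and every Brauer-friendly category lies in one of them. For capped $V$ they are the categories that Biland indexes by the Dade group of $\mathcal F$. In particular, $\mathbf M(\mathcal O)$ is the category of $p$-permutation $B$-modules.

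Let $C(\mathcal F)$ be the group of $G$-invariant integer-valued functions on $e$-subpairs. Equivalently, these are the functions on subgroups of $D$ that are constant on $\mathcal F$-classes. Each $f\in C(\mathcal F)$ determines a capped stable module $\Omega^f$, a tensor product of relative syzygies and their duals (§3). A complex $C$ in a Brauer-friendly category is **$f$-pure** if, for every $(P,\varepsilon)$, the homology of $\mathrm{Sl}_{(P,\varepsilon)}C$ vanishes outside degree $f(P,\varepsilon)$.

**Theorem A.** *Let $W$ be stable, and choose a slash functor $\mathrm{Sl}_{(P,\varepsilon)}$ on $\mathbf M(W)$ for every $e$-subpair. Let $f\in C(\mathcal F)$ and $V=W\otimes\Omega^f$.*

1. *There is a triangle equivalence $\Theta:K^b(\mathbf M(V))\to K^b(\mathbf M(W))$ which identifies $\mathbf M(V)$ with the category of $f$-pure complexes. There are slash functors $\mathrm{Sl}'_{(P,\varepsilon)}$ on $\mathbf M(V)$ and isomorphisms, natural in the complex $X$,*
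$$\Theta X\cong X[f(1)]\quad\text{in }D^b(B),$$
$$\mathrm{Sl}_{(P,\varepsilon)}\Theta X\cong(\mathrm{Sl}'_{(P,\varepsilon)}X)[f(P,\varepsilon)]\quad\text{in }D^b(k\bar N(P,\varepsilon)).$$

2. *Let $C$ be a minimal indecomposable $f$-pure complex in $\mathbf M(W)$. In a decomposition of $\bigoplus_nC_n$ into indecomposables, exactly one summand $M'$ has a vertex subpair $(P,\varepsilon)$ containing a vertex subpair of every summand. It lies in degree $f(P,\varepsilon)$. The module $M=H_{f(1)}C$ also has vertex subpair $(P,\varepsilon)$, and*
$$\mathrm{Sl}'_{(P,\varepsilon)}M\cong H_{f(P,\varepsilon)}\mathrm{Sl}_{(P,\varepsilon)}C\cong\mathrm{Sl}_{(P,\varepsilon)}M'.$$
*The subpairs which arise are the conjugates of the $(Q,e_Q)$ with $Q\in\mathrm{supp}\,W$. For each of them, the displayed module gives a bijection from the isomorphism classes of such complexes $C$ to those of indecomposable projective $k\bar N(P,\varepsilon)\varepsilon$-modules.*

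3. *Conversely, let $V'$ be stable. If some triangle equivalence $K^b(\mathbf M(V'))\to K^b(\mathbf M(W))$ admits isomorphisms as in (1), natural or not, then $\langle V'\rangle=\langle W\otimes\Omega^f\rangle$.*

For $f=0$ the pure complexes are the modules, and (2) is (B2), which we use in the proof. As $f$ varies, (2) classifies all complexes of compatible Brauer-friendly modules whose slashed complexes each have homology in at most one degree.

Call an equivalence admitting isomorphisms as in (1), for some $f$, a *slash equivalence*.

**Corollary B.** *Let $\mathcal O=k$, and let $V,W$ be capped and stable. There is a slash equivalence $K^b(\mathbf M(V))\simeq K^b(\mathbf M(W))$ if and only if $[V]-[W]\in D_k^\Omega(D)$. If $p$ is odd, or more generally if $D$ has no section $Q_8$, then every such $K^b(\mathbf M(V))$ is slash equivalent to the homotopy category of $p$-permutation $B$-modules, equipped with its Brauer functors.*

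Passing to complexes is necessary. For $G=C_p$ with $p$ odd, the categories $\mathrm{add}(\Omega k\oplus kG)$ and $\mathrm{add}(k\oplus kG)$ are inequivalent. Here $\Theta$ sends $\Omega k$ to the complex $kG\to k$.

The last theorem assumes neither compatibility nor fusion-stability of the sources. For a homomorphism $\varphi:Q\to G'$, write $\Delta\varphi=\{(u,\varphi(u)):u\in Q\}$.

**Theorem C.** *Let $X$ be a minimal Rickard complex between blocks $kGe$ and $kG'e'$. Assume that all indecomposable summands of its terms have endopermutation sources.*

1. *There are an isomorphism $\psi:D\to D'$ onto a defect group of $e'$, identifying the fusion systems, and an $\mathcal F$-stable capped indecomposable endopermutation module $U$ for $D\cong\Delta\psi$, with the following property. Every indecomposable summand of a term of $X$ has a source triple contained in $(\Delta\psi,e_D\otimes e'_{D'},U)$.*

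2. *If $[U]\in D_k^\Omega(D)$, then $X$ is isomorphic in the derived category of bimodules to a splendid Rickard complex, with $p$-permutation terms and vertices in $\Delta\psi$. This hypothesis always holds if $p$ is odd or $D$ has no section $Q_8$.*

Huang's theorem [7, Theorem 1.2] is the case where $X$ has a single term. By [8], the hypothesis in (2) cannot be dropped.

Theorem C covers Puig's basic Rickard equivalences, whose terms have endopermutation sources. For those, the identification of the fusion systems is due to Puig [12, Chapter 19]. Thus, **for odd $p$, basic Rickard equivalent blocks are splendidly Rickard equivalent**. This conclusion also holds over $\mathcal O$: reduce to $k$, apply Theorem C, and lift the splendid complex by [14, Theorem 5.2].

## 2. Preliminaries

### Source idempotents

We use three standard facts; see [15, §18] and [10, §§6.4, 8.7].

**(S1)** For $Q\le D$, the idempotent $\mathrm{br}_Q(i)$ lies in $kC_G(Q)e_Q$. If $Q$ is fully $\mathcal F$-centralised, it generates this algebra as a two-sided ideal. Every $e$-subpair is conjugate to some $(Q,e_Q)$ with $Q$ fully centralised.

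**(S2)** We have $e=\mathrm{Tr}_D^G(\sum_sx_siy_s)$ for some $x_s,y_s\in B^D$.

**(S3)** The $\mathcal OD$-bimodule $iBi$ is a sum of bimodules $\mathcal OD\otimes_{\mathcal OQ}{}_\varphi\mathcal OD$ with $\varphi\in\mathrm{Hom}_{\mathcal F}(Q,D)$. One of these is $\mathcal OD$.

### Multiplicity spaces

Let $U$ be a capped indecomposable endopermutation $\mathcal OP$-module. For an $\mathcal OP$-module $M$, put
$$\mu_{P,U}(M)=\mathrm{Hom}_{\mathcal OP}(U,M)/\{\text{maps that are not split injective}\}.$$
This is an additive functor. Its value is a $k$-space whose dimension is the multiplicity of $U$ in $M$. It kills relative traces from proper subgroups of $P$. So, if $M$ is an $\mathcal OG$-module, $(\mathcal OG)^P$ acts on $\mu_{P,U}(M)$ through $\mathrm{br}_P$.

Put $\mu_P=\bigoplus_U\mu_{P,U}$. For compatible endopermutation modules $L,M$, [1, Lemma 11] gives
$$\mathrm{Hom}_{\mathcal O}(L,M)(P)\cong\mathrm{Hom}_k(\mu_PL,\mu_PM).\tag{1}$$

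A *triple* $t=(P,\varepsilon,U)$ consists of a subpair and a module $U$ as above. We write $(Q,\eta,U')\le t$ if $(Q,\eta)\le(P,\varepsilon)$ and $U'\mid\mathrm{Res}_QU$. Each $Q\le P$ belongs to exactly one subtriple of $t$, up to isomorphism. Put $\mu_t(M)=\varepsilon\mu_{P,U}(M)$. We need three known properties.

**(M1)** If $M$ is indecomposable with endopermutation source and $\mu_t(M)\neq0$, then $t$ is contained in a source triple of $M$. This follows from [1, Theorem 3], applied to the subgroup $PC_G(P)$.

**(M2)** The space $\mu_t(M)$ is functorially a module over a twisted group algebra of $N_G(t)/P$. The functor $\mu_t$ induces a bijection from the indecomposable modules with source triple $t$ to the indecomposable projective modules over this algebra. This is the Puig correspondence [15, §§19, 26], cut by $\varepsilon$.

**(M3)** On a Brauer-friendly category, $\mu_{(P,\varepsilon,U)}$ is nonzero for at most one $U$. As a functor to $kC_G(P)$-modules, $\mathrm{Sl}_{(P,\varepsilon)}$ is isomorphic to $\varepsilon\mu_P$. See [1, Lemmas 9, 11, 14] and their proofs.

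A *source triple of a complex* means a source triple of an indecomposable summand of one of its terms.

**Lemma 1.** *Let $C$ be a minimal complex whose terms have endopermutation sources. Let $t$ be maximal among its source triples. Then $\mu_t(C)\ne0$, and $\mu_t(C)$ has nonzero homology in its highest and in its lowest nonzero degree.*

*Proof.* By (M1), only summands with source triple $t$ contribute to $\mu_t(C)$. By (M2), $\mu_t(C)$ is a nonzero complex of projective modules over a self-injective algebra.

Suppose that a component $d:L\to L'$ of the differential, between two such summands, induces an isomorphism. Then $L\cong L'$ by (M2). Elements of the radical of $\mathrm{End}_{\mathcal OG}(L)$ act nilpotently on $\mu_t(L)$, so $d$ is an isomorphism. This contradicts minimality.

Hence $\mu_t(C)$ is minimal. Injections and surjections between projective modules over a self-injective algebra split, so both extreme homology groups are nonzero. ∎

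The next criterion goes back to Bouc; compare [11].

**Lemma 2.** *Let $E$ be a complex of $p$-permutation $\mathcal OH$-modules. Suppose that, for every $p$-subgroup $Q$, the homology of $E(Q)$ vanishes outside degree $0$. Then $E$ is the sum of $H_0(E)$ and a contractible complex. If all $E(Q)$ are acyclic, then $E$ is contractible.*

*Proof.* A map of $p$-permutation modules is split injective if all its Brauer quotients are injective, and dually for surjections [10, 5.8.11]. The statement over $k$ implies the one over $\mathcal O$, because maps between $p$-permutation modules lift. We may therefore split off contractible summands successively from both ends of $E$, until only degree $0$ remains. The last assertion follows by taking $Q=1$. ∎

## 3. Pure complexes over a p-group

In this section $P$ is a $p$-group.

**Lemma 3.** *Let $U,V$ be endopermutation $\mathcal OP$-modules. Then $U\in\langle V\rangle$ if and only if $U$ is compatible with $V$ and $\mathrm{supp}\,U\subseteq\mathrm{supp}\,V$.*

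*Proof.* Necessity is clear. Conversely, $\mathrm{End}_{\mathcal O}(U)$ is a sum of modules $\mathcal O[P/Q]$ with $Q\in\mathrm{supp}\,V$. For such $Q$ we have $\mathcal O\mid\mathrm{Res}_Q\mathrm{End}_{\mathcal O}(V)$, and so $\mathcal O[P/Q]\mid\mathcal O[P/Q]\otimes\mathrm{End}_{\mathcal O}(V)$. Therefore
$$U\ \mid\ U\otimes\mathrm{End}_{\mathcal O}(U)\ \mid\ V\otimes\bigl(V^*\otimes U\otimes\mathrm{End}_{\mathcal O}(U)\bigr).$$
The module in parentheses is a permutation module, by compatibility. ∎

Let $f$ be a conjugation-invariant integer-valued function on the subgroups of $P$, and let $W$ be an endopermutation $\mathcal OP$-module. A complex $C$ in $\langle W\rangle$ is *$f$-pure* if the homology of each $\mu_Q(C)$ vanishes outside degree $f(Q)$. Since $\mu_1(C)=k\otimes C$, the homology $HC$ of such a complex is $\mathcal O$-free and concentrated in degree $f(1)$. We regard $HC$ as a module.

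We recall a standard construction (see [7, 11]). For $Q\le P$, let $X_Q$ be the disjoint union of two copies of $P/Q$. Consider the augmentation complex $\mathcal OX_Q\to\mathcal O$, in degrees $1$ and $0$. Its Brauer quotient at $T$ has nonzero homology exactly in degree $\omega_Q(T)$, where $\omega_Q(T)$ is $1$ if $T$ is conjugate to a subgroup of $Q$, and is $0$ otherwise.

By unitriangularity, $f=\sum n_Q\omega_Q$ for unique integers $n_Q$, with $Q$ running over conjugacy classes. Let $R_f$ be the corresponding tensor product of augmentation complexes, using duals when $n_Q<0$. By the Künneth formula, $R_f(T)$ has nonzero homology exactly in degree $f(T)$. Put
$$\Omega^f=HR_f.$$
Over $k$, the map $f\mapsto[\Omega^f]$ is Bouc's homomorphism onto $D^\Omega_k(P)$ [3].

For $U\in\langle W\rangle$, the complex $U\otimes R_f$ is $f$-pure. This follows from (1) and the isomorphism
$$\mathrm{Hom}_{\mathcal O}(W,U\otimes R_f)(T)\cong\mathrm{Hom}_{\mathcal O}(W,U)(T)\otimes R_f(T).$$

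**Lemma 4.** *Let $C,C'$ be $f$-pure complexes in $\langle W\rangle$.*

*(a) The complex $\mathrm{Hom}_{\mathcal O}(C,C')$ of $\mathcal OP$-modules is the sum of a contractible complex and $\mathrm{Hom}_{\mathcal O}(HC,HC')$ in degree $0$. The latter is a permutation module.*

*(b) The module $\Omega^f$ is a capped endopermutation module, and $HC\in\langle W\otimes\Omega^f\rangle$.*

*Proof.* The terms of $\mathrm{Hom}_{\mathcal O}(C,C')$ are permutation modules. By (1), its Brauer quotients have homology only in degree $0$. Lemma 2 gives (a).

In particular, $HC$ is an endopermutation module, and $\mathrm{supp}\,HC$ consists of the $Q$ for which $\mu_Q(C)$ is not acyclic. So $\Omega^f$ is capped, and
$$\mathrm{supp}\,HC\subseteq\mathrm{supp}\,W=\mathrm{supp}(W\otimes\Omega^f).$$
Taking $C'=W\otimes R_f$ in (a) shows that $HC$ is compatible with $W\otimes\Omega^f$. Now apply Lemma 3. ∎

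Now let $P=D$, $f\in C(\mathcal F)$ and $\varphi\in\mathrm{Hom}_{\mathcal F}(Q,D)$. The complexes $\mathrm{Res}_\varphi R_f$ and $\mathrm{Res}_QR_f$ are pure for the same function. By Lemmas 3 and 4, $\Omega^f$ is stable. Hence $W\otimes\Omega^f$ is stable whenever $W$ is.

## 4. Proofs of Theorem A and Corollary B

**Lemma 5.** *Let $V$ be stable.*

*(a) The category $\mathbf M(V)$ consists of the summands of the modules $Bi\otimes_{\mathcal OD}U$ with $U\in\langle V\rangle$. It is Brauer-friendly, has an additive generator, and contains a module $M$ with $V\mid iM$.*

*(b) An indecomposable $B$-module with source triple $(Q,e_Q,U)$, where $Q\le D$, lies in $\mathbf M(V)$ if and only if $U\in\langle\mathrm{Res}_QV\rangle$. The functor $\mathrm{Sl}_{(Q,e_Q)}$ is nonzero on $\mathbf M(V)$ if and only if $Q\in\mathrm{supp}\,V$.*

*Moreover, every Brauer-friendly category is contained in some $\mathbf M(V)$.*

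*Proof.* (a) By (S2), $M\mid Bi\otimes_{\mathcal OD}iM$ for every $B$-module $M$. By (S3), $iBi\otimes_{\mathcal OD}U$ is a sum of modules $\mathrm{Ind}_Q^D\mathrm{Res}_\varphi U$, one of which is $U$. If $U\in\langle V\rangle$, these all lie in $\langle V\rangle$ by stability. This proves the description of $\mathbf M(V)$ and the last claim.

Taking $U=\bigoplus_{Q\le D}V\otimes\mathcal O[D/Q]$ gives an additive generator. Finally, a $B$-module $M$ is Brauer-friendly exactly when $iM$ is an endopermutation $\mathcal OD$-module [1, Lemma 10].

(b) By stability, the conditions on $U$ and on $Q$ are invariant under $\mathcal F$-isomorphisms. By [1, Lemma 2(ii)] and the conjugacy of source idempotents, an indecomposable module $M$ has a source triple $(Q,e_Q,U)$ with $M\mid Bi\otimes_{\mathcal OD}\mathrm{Ind}_Q^DU$. This proves the first "if". The second follows from (a), (S1) and (M3).

For both converses we may take $Q$ fully centralised. Then (S1) shows that $\mu_{(Q,e_Q,U)}(M)\ne0$ implies $U\mid\mathrm{Res}_QiM$.

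For the final assertion, note that the objects of a Brauer-friendly category have only finitely many indecomposable summands up to isomorphism, by (M2) and (M3). Let $M$ be their sum. By [1, Lemma 10] and its proof, $iM$ is an endopermutation module whose restrictions along the $\mathcal F$-morphisms $Q\to D$ are pairwise compatible. By Mackey's formula,
$$V=\bigoplus_{Q\le D}\ \bigoplus_{\varphi\in\mathrm{Hom}_{\mathcal F}(Q,D)}\mathrm{Ind}_Q^D\mathrm{Res}_\varphi\, iM$$
is a stable endopermutation module. Clearly $M\in\mathbf M(V)$. ∎

Fix $W$, $f$ and $V=W\otimes\Omega^f$ as in Theorem A. Let $\mathcal P\subseteq K^b(\mathbf M(W))$ be the full subcategory of $f$-pure complexes. By (M3) and (S1),
$$\mu_Q(iC)\cong\mathrm{br}_Q(i)\,\mathrm{Sl}_{(Q,e_Q)}C.$$
By (S1) again, $C\in\mathcal P$ if and only if $iC$ is $f$-pure in the sense of §3. Lemma 4(b) therefore gives a functor
$$H=H_{f(1)}:\mathcal P\to\mathbf M(V).$$

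**Proposition 6.** *The functor $H$ is an equivalence. For $C,C'\in\mathcal P$ and $n\ne0$, we have $\mathrm{Hom}_{K^b}(C,C'[n])=0$. The thick subcategory generated by $\mathcal P$ is $K^b(\mathbf M(W))$.*

*Proof.* **Morphisms.** Let $E=\mathrm{Hom}_{\mathcal O}(iC,iC')$. By Lemma 4(a), $E^D$ has homology only in degree $0$, and taking homology gives an isomorphism
$$H_0(E^D)\cong\mathrm{Hom}_{\mathcal OD}(iHC,iHC').$$
By (S2), the restriction map of complexes $\mathrm{Hom}_B(C,C')\to E^D$ has the retraction
$$u\longmapsto\mathrm{Tr}_D^G\Bigl(\sum_sx_s\,u\,i\,y_s\Bigr).$$
The same formula defines a retraction for $HC$ and $HC'$, and these retractions commute with taking homology.

So $\mathrm{Hom}_B(C,C')$ has homology only in degree $0$. Moreover, the map $H_0\mathrm{Hom}_B(C,C')\to\mathrm{Hom}_B(HC,HC')$ is a retract of an isomorphism, hence is an isomorphism.

**Objects.** We induce resolutions, as in [14, §7] and [10, 9.11.5]. For $U\in\langle W\rangle$, put
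$$T_U=Bi\otimes_{\mathcal OD}(U\otimes R_f).$$
By (S3), $iT_U$ is a sum of complexes $\mathrm{Ind}_Q^D\mathrm{Res}_\varphi(U\otimes R_f)$. For $S\le D$, Mackey's formula expresses $\mu_S(iT_U)$ as a sum of complexes $\mu_{S'}(U\otimes R_f)$ with $S'$ isomorphic to $S$ in $\mathcal F$. Since $f(S')=f(S)$, we have $T_U\in\mathcal P$.

As $Bi$ is free over $\mathcal OD$, we have $HT_U=Bi\otimes_{\mathcal OD}(U\otimes\Omega^f)$. By Lemma 5(a), every object of $\mathbf M(V)$ is a summand of such a module. The functor $H$ is fully faithful and idempotents split in $\mathcal P$, so $H$ is essentially surjective.

**Generation.** By Lemma 4, $R_f^*\otimes R_f$ is homotopy equivalent to $\mathrm{End}_{\mathcal O}(\Omega^f)$, which has $\mathcal O$ as a summand. So, in the homotopy category, $Bi\otimes_{\mathcal OD}U$ is a summand of $Bi\otimes_{\mathcal OD}(U\otimes R_f^*\otimes R_f)$. Filtering $R_f^*$ by degree exhibits this last complex as an iterated extension of shifts of the complexes $T_{U\otimes(R_f^*)_n}$. Lemma 5(a) finishes the proof. ∎

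Choose a quasi-inverse $M\mapsto C_M$ of $H$, and define
$$\mathrm{Sl}'_{(P,\varepsilon)}M=H_{f(P,\varepsilon)}\bigl(\mathrm{Sl}_{(P,\varepsilon)}C_M\bigr).$$

**Proposition 7.** *The functor $\mathrm{Sl}'_{(P,\varepsilon)}$ is a slash functor on $\mathbf M(V)$.*

*Proof.* After conjugation we may assume that $P\le D$ is fully centralised and $\varepsilon=e_P$. Put $j=\mathrm{br}_P(i)$. For $L,M\in\mathbf M(V)$, let $Z$ be the module of $\mathcal OP$-linear chain maps $C_L\to C_M$. Define
$$\alpha:Z\to A_1=\mathrm{Hom}_{\mathcal O}(\varepsilon L,\varepsilon M)(P),\qquad \alpha(u)=\mathrm{br}_P(\varepsilon H(u)\varepsilon),$$
$$\beta:Z\to A_2=\mathrm{Hom}_k(\mathrm{Sl}'L,\mathrm{Sl}'M),\qquad\beta(u)=H_{f(P)}\mathrm{Sl}(\varepsilon u\varepsilon).$$
Both are maps of $B^P$-bimodules, where $B^P$ acts on the targets through its quotient $kC_G(P)\varepsilon$. So the image $I$ of $(\alpha,\beta)$ is a $kC_G(P)\varepsilon$-subbimodule of $A_1\oplus A_2$.

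We claim that both projections $I\to A_1$ and $I\to A_2$ are bijective. By (S1), it suffices to check this after multiplying by $j$ on both sides.

Let $E=\mathrm{Hom}_{\mathcal O}(iC_L,iC_M)$. Then $iZi$ is the module $Z_0(E)^P$ of $P$-fixed $0$-cycles, and its image is $jIj$. Also $jA_1j=H_0(E)(P)$ and $jA_2j=H_0(E(P))$. Under these identifications, $\alpha$ and $\beta$ are the natural maps
$$Z_0(E)^P\to H_0(E)(P),\qquad Z_0(E)^P\to H_0(E(P)).$$
By Lemma 4(a), $E$ is the sum of $H_0(E)$ and a contractible complex. Hence the two maps are surjective and have the same kernel. This proves the claim.

Thus $I$ is the graph of a bimodule isomorphism $A_1\cong A_2$. Every element of $I$ comes from some $u$ with $u=\varepsilon u\varepsilon$. On such maps, $\alpha$ and $\beta$ respect identities, composition and conjugation by $N_G(P,\varepsilon)$. These are the conditions in (B1). ∎

### Proof of Theorem A(1)

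Using additive generators, identify $\mathbf M(W)$ with $\mathrm{proj}\,\Gamma$ and $\mathbf M(V)$ with $\mathrm{proj}\,\Lambda$. The algebras $\Gamma$ and $\Lambda$ are $\mathcal O$-free of finite rank. By Proposition 6, the pure complex attached to the generator of $\mathbf M(V)$ is a tilting complex over $\Gamma$, with opposite endomorphism algebra $\Lambda$.

By Rickard and Keller [13, 9], a tilting complex for $\mathcal O$-projective algebras lifts, compatibly with the action of $\Lambda$, to a complex $\mathbf T$ of $(\Gamma,\Lambda)$-bimodules which induces a derived equivalence. We take $\mathbf T$ to consist of projective bimodules and to vanish in sufficiently negative degrees. Then $\Theta=\mathbf T\otimes_\Lambda-$ gives an equivalence $K^b(\mathbf M(V))\to K^b(\mathbf M(W))$ extending $M\mapsto C_M$.

Let $\Phi$ be an $\mathcal O$-linear functor from $\mathbf M(W)$ to the modules over an $\mathcal O$-algebra $A$. Write $\Phi=N\otimes_\Gamma-$ for an $(A,\Gamma)$-bimodule $N$. Suppose that all $\Phi(C_M)$ have homology only in degree $n$. Then the same holds for the bimodule complex $N\otimes_\Gamma\mathbf T$. Truncation connects it by quasi-isomorphisms to $H_n(N\otimes_\Gamma\mathbf T)[n]$.

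These remain quasi-isomorphisms after tensoring with a bounded complex $X$ of projective $\Lambda$-modules. So, naturally in $X$,
$$\Phi\Theta X\cong(\Phi'X)[n]\ \text{ in }D^b(A),\qquad\text{where }\Phi'M=H_n\Phi(C_M).$$
Apply this to the inclusion of $\mathbf M(W)$ in the category of $B$-modules, and to each $\mathrm{Sl}_{(P,\varepsilon)}$. Together with Proposition 7, this proves (1). ∎

### Proof of Theorem A(2)

By Proposition 6, the complexes $C$ correspond to the indecomposable modules $M=HC$ of $\mathbf M(V)$. Let $(P,\varepsilon)$ be a vertex subpair of $M$.

Let $(Q,\eta)$ be maximal among the vertex subpairs of the summands of the terms of $C$. By Lemma 1 and (M3), $\mathrm{Sl}_{(Q,\eta)}C$ is not acyclic. So $\mathrm{Sl}'_{(Q,\eta)}M\neq0$. By (M1), $(Q,\eta)$ is contained in a conjugate of $(P,\varepsilon)$.

On the other hand, $\mathrm{Sl}'_{(P,\varepsilon)}M\ne0$, so $\mathrm{Sl}_{(P,\varepsilon)}C\ne0$. By (M1), $(P,\varepsilon)$ is contained in a vertex subpair of some summand. It is therefore the unique maximal such subpair, up to conjugacy.

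By Lemma 1 and purity, $\mathrm{Sl}_{(P,\varepsilon)}C$ is concentrated in degree $f(P,\varepsilon)$. Its term in that degree is $\mathrm{Sl}'_{(P,\varepsilon)}M$, which is indecomposable by (B2). Thus exactly one summand $M'$ has vertex subpair $(P,\varepsilon)$, and it has the stated properties.

The remaining assertions follow from (B2) applied to $\mathrm{Sl}'$, from Lemma 5(b), and from the equality $\mathrm{supp}\,V=\mathrm{supp}\,W$. ∎

### Proof of Theorem A(3)

Let $\Theta'$ be the given equivalence. For $M\in\mathbf M(V')$, the complex $\Theta'M$ is $f$-pure with homology $M$. So $M\in\mathbf M(V)$. By Lemma 5(a), $V'\in\langle V\rangle$.

Suppose that $Q\notin\mathrm{supp}\,V'$. By Lemma 5(b), $\mathrm{Sl}_{(Q,e_Q)}\Theta'X$ is acyclic for all $X$. Hence $\mathrm{Sl}_{(Q,e_Q)}$ vanishes on $\mathbf M(W)$, and $Q\notin\mathrm{supp}\,W=\mathrm{supp}\,V$. Lemma 3 now gives $V\in\langle V'\rangle$. ∎

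### Proof of Corollary B

We use two results on Dade groups.

**(D1)** Every $\mathcal F$-stable class in $D_k^\Omega(D)$ is $[\Omega^f]$ for some $f\in C(\mathcal F)$ (Huang [7, Proposition 3.8]). Adding a constant to $f$ does not change this class.

**(D2)** If $D$ has no section $Q_8$, then $D_k(D)=D^\Omega_k(D)$ (Bouc [4]).

For capped modules, Lemma 3 says that $\langle V\rangle=\langle W\otimes\Omega^f\rangle$ if and only if $[V]-[W]=[\Omega^f]$. The corollary follows from Theorem A(1), Theorem A(3), (D1) and (D2). ∎

## 5. Proof of Theorem C

Now $\mathcal O=k$. We regard bimodules as $k(G\times G')$-modules, and suppress the antipode on blocks of subgroups of $G'$.

A complex $X$ of bimodules, projective on both sides, is a Rickard complex exactly when the action map
$$B\longrightarrow\mathrm{End}_{kG'}(X)\tag{2}$$
and its counterpart for $kG'e'$ are homotopy equivalences of complexes of bimodules.

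Call a subgroup of $G\times G'$ *diagonal* if it is $\Delta\varphi$ for an injective $\varphi:Q\to G'$. Its centraliser is $C_G(Q)\times C_{G'}(\varphi Q)$. A triple $(\Delta\varphi,\varepsilon\otimes\varepsilon',U)$ *lies over* $(Q,\varepsilon)$ and over $(\varphi Q,\varepsilon')$. Inclusions of such triples induce inclusions of the subpairs they lie over.

All vertices occurring in $X$ are diagonal. Indeed, a source has dimension prime to $p$, and it is projective over the intersection of its vertex with either factor. Also, by Mackey's formula, having endopermutation sources is preserved by restriction.

For $p$-permutation modules, versions of the next lemma and of Steps 1 and 3 below are known; see [12, 2, 5]. We replace Brauer quotients by multiplicity spaces, so as to allow incompatible sources. Write $\tau_Q=\mu_{Q,k}$. Then $\tau_Q(E)$ is the quotient of $E^Q$ by the vectors killed by all $Q$-invariant linear forms on $E$. For permutation modules it is $E(Q)$.

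**Lemma 8.** *Let $Q$ be a $p$-group. Let $L,M$ be $k(Q\times G')$-modules whose indecomposable summands have endopermutation sources and have vertices meeting $1\times G'$ trivially. Then each $\mu_{\Delta\varphi,U}(L)$ is a projective $kC_{G'}(\varphi Q)$-module. Applying the functors $\mu_{\Delta\varphi,U}$ gives an isomorphism*
$$\tau_Q\mathrm{Hom}_{kG'}(L,M)\cong\prod_{\varphi,U}\mathrm{Hom}_{kC_{G'}(\varphi Q)}\bigl(\mu_{\Delta\varphi,U}L,\mu_{\Delta\varphi,U}M\bigr),$$
*where $\varphi$ runs over the $G'$-classes of homomorphisms $Q\to G'$.*

*Proof.* Consider $E=\mathrm{Ind}_{\Delta\theta}^{Q\times G'}N$, where $\theta:Q_0\to G'$, $Q_0\le Q$, and $N$ is arbitrary. Then $E^{G'}\cong\mathrm{Ind}_{Q_0}^QN$. If $Q_0<Q$, then $\tau_Q(E^{G'})$ and all $\mu_{\Delta\varphi,U}(E)$ vanish.

If $Q_0=Q$, then $E=\bigoplus_{g\in G'}g\otimes N$. The group $\Delta\varphi$ permutes these summands, and it fixes $g\otimes N$ exactly when $\varphi={}^g\theta$. So $\mu_{\Delta\varphi,U}(E)=0$ unless $\varphi$ is conjugate to $\theta$, and
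$$\mu_{\Delta\theta,U}(E)=kC_{G'}(\theta Q)\otimes\mu_{\Delta\theta,U}(N).$$

In both cases the multiplicity spaces are free over the relevant centralisers, and the inclusions $E^{Q\times G'}\subseteq E^{\Delta\varphi}$ induce an isomorphism
$$\tau_Q(E^{G'})\cong\prod_\varphi\tau_{\Delta\varphi}(E)^{C_{G'}(\varphi Q)}.$$
Projectivity and this natural isomorphism pass to sums and summands. They therefore hold for $E=L$ and for $E=\mathrm{Hom}_k(L,M)$.

It remains to prove, for $R=\Delta\varphi$, that
$$\tau_R\mathrm{Hom}_k(L,M)\cong\prod_U\mathrm{Hom}_k(\mu_{R,U}L,\mu_{R,U}M).$$
We may assume that $L,M$ are indecomposable $kR$-modules with endopermutation sources. The invariant forms on $\mathrm{Hom}_k(L,M)$ are the maps $x\mapsto\mathrm{tr}(yx)$ with $y\in\mathrm{Hom}_{kR}(M,L)$. One of them is nonzero on $x\in\mathrm{Hom}_{kR}(L,M)$ exactly when $x$ is an isomorphism and $p\nmid\dim L$.

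If $L$ has vertex smaller than $R$, then $p\mid\dim L$. Otherwise $L$ is a capped indecomposable endopermutation module, and $(\dim L)^2\equiv1\pmod p$. The isomorphism follows. ∎

Let $\mathcal S$ be the set of triples $t$ of $G\times G'$ for which $\mu_t(X)$ is not acyclic. It is closed under conjugation. By (M1), the groups of its members are diagonal.

**Step 1. Over each $e$-subpair $(Q,\varepsilon)$ lies exactly one $G'$-class of members of $\mathcal S$.**

Multiply (2) by $\varepsilon$ on both sides, apply $\tau_Q$, and use Lemma 8. We obtain a map of differential graded algebras
$$kC_G(Q)\varepsilon\longrightarrow\prod_t\mathcal E_t,\qquad\mathcal E_t=\mathrm{End}_{kC_{G'}(\varphi Q)}(\mu_tX).\tag{3}$$
Here $t=(\Delta\varphi,\varepsilon\otimes\varepsilon',U)$ runs over the $G'$-classes of triples over $(Q,\varepsilon)$. The map (3) is a homotopy equivalence of complexes of $kN_G(Q,\varepsilon)$-modules.

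Since $\mu_tX$ is a bounded complex of projective $kC_{G'}(\varphi Q)$-modules, the following are equivalent: $t\notin\mathcal S$; $H_0\mathcal E_t=0$; $\mathcal E_t$ is acyclic. The algebra $kC_G(Q)\varepsilon$ is indecomposable, so exactly one factor has nonzero $H_0$. This proves the claim. For that $t$, it also shows:
$$kC_G(Q)\varepsilon\to\mathcal E_t\ \text{ is a quasi-isomorphism.}\tag{4}$$
The same statements hold with $G$ and $G'$ interchanged.

**Step 2. The set $\mathcal S$ is closed under taking subtriples.**

It suffices to treat $t=(R,\eta,U)\le t_1=(S,\eta_1,U_1)$, with $t_1\in\mathcal S$ and $|S:R|=p$. Then $S$ stabilises $t$. Let $t$ lie over $(Q,\varepsilon)$, and let $P$ be the projection of $S$ to $G$. Suppose that $t\notin\mathcal S$.

The group $P$ permutes the factors in (3). On $G'$-linear maps, an element of $P$ acts as the element of $S$ above it does. So $P$ stabilises $\mathcal E_t$, and acts on it through $S$.

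Thus $\mathcal E_t$ is an acyclic summand of a complex of $kP$-modules that is homotopy equivalent to a module. It is therefore contractible over $kP$. Applying a contraction to the identity element of $\mathcal E_t$ gives an $S$-fixed element $h\in\mathcal E_t$ of degree $1$ with
$$dh+hd=1\quad\text{on }\mu_tX.\tag{5}$$

Define an additive category $\mathcal D$ whose objects are the $kS$-modules, with
$$\mathrm{Hom}_{\mathcal D}(L,M)=\mathrm{Hom}_k(\mu_{R,U}L,\mu_{R,U}M)(S/R).$$
Here $S/R$ acts because $\mathrm{Hom}_k(\mu_{R,U}L,\mu_{R,U}M)$ is the quotient of $\mathrm{Hom}_{kR}(L,M)$ by an $S$-stable subspace. There is an evident additive functor from $kS$-modules to $\mathcal D$. By (5), $\eta X$ becomes contractible in $\mathcal D$. So does its direct summand $\eta_1\eta X$.

We compute the image of this summand in a second way, using two observations.

- An indecomposable $kS$-module with vertex smaller than $S$ becomes zero in $\mathcal D$. Indeed, its identity is a relative trace from a maximal subgroup $T<S$. If $T=R$, this trace is killed by the Brauer quotient. If $T\neq R$, it is a trace from $T\cap R$ to $R$, and is killed by $\mu_{R,U}$.
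- By (1) and transitivity of Brauer quotients of permutation modules, $\mathrm{End}_{\mathcal D}(U_1)=\mathrm{End}_k(U_1)(S)=k$. So $U_1$ stays nonzero in $\mathcal D$, while its non-invertible endomorphisms become zero.

Let $Z$ be a minimal complex of $kS$-modules homotopy equivalent to $\eta_1\eta X$. Since $\eta_1\mathrm{br}_S(\eta)=\eta_1$, the complex $\mu_{S,U'}(Z)$ is homotopy equivalent to $\mu_{(S,\eta_1,U')}(X)$, for every $U'$. It has zero differential, because $Z$ is minimal. By Step 1, it is nonzero exactly when $U'\cong U_1$.

So $U_1$ occurs in the terms of $Z$, and no other indecomposable module with vertex $S$ does. By the two observations, the image of $Z$ in $\mathcal D$ is a nonzero complex with zero differential. This contradicts its contractibility. Hence $t\in\mathcal S$.

**Step 3. Proof of Theorem C(1).**

Choose $t_D=(\Delta\psi,e_D\otimes e'_{D'},U)\in\mathcal S$ over $(D,e_D)$, where $D'=\psi D$. For $Q\le D$, let $t_Q$ be its subtriple over $(Q,e_Q)$. By Steps 1 and 2, $\mathcal S$ consists of the conjugates of the $t_Q$.

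By Step 1 with the groups interchanged, every $e'$-subpair is conjugate to a subpair of $(D',e'_{D'})$. So this subpair is maximal. Let $\mathcal F'$ be its fusion system.

Suppose that ${}^g(Q,e_Q)\le(D,e_D)$. By Step 1, there is $g'\in G'$ with ${}^{(g,g')}t_Q=t_{{}^gQ}$. Comparing the subpairs shows that $\psi$ carries conjugation by $g$ on $Q$ to a morphism in $\mathcal F'$. Comparing the modules shows that $U$ is $\mathcal F$-stable. By symmetry, $\psi$ identifies $\mathcal F$ with $\mathcal F'$.

Finally, each source triple of $X$ is contained in a maximal one, which lies in $\mathcal S$ by Lemma 1. By Step 2, all source triples of $X$ lie in $\mathcal S$. This proves (1).

**Step 4. Construction of a complex of $p$-permutation bimodules.**

Assume that $[U]\in D_k^\Omega(D)$. By (D1), choose $f\in C(\mathcal F)$ with $[\Omega^f]=[U]$ and $f(1)=0$.

The block $e\otimes e'$ has defect group $D\times D'$ and fusion system $\mathcal F\times\mathcal F'$. Define $\tilde f\in C(\mathcal F\times\mathcal F')$ by $\tilde f(R)=f(\mathrm{pr}_1R)$. Let
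$$W=\bigoplus_Rk[(D\times D')/R],$$
where $R$ runs over the $\mathcal F\times\mathcal F'$-conjugates of subgroups of $\Delta\psi$. By Lemma 3, $W$ is stable.

The inflation of $R_f$ to $D\times D'$ is $\tilde f$-pure. By Lemma 4(a), the inflation of $\Omega^f$ is compatible with $\Omega^{\tilde f}$. Hence $U\mid\mathrm{Res}_{\Delta\psi}(W\otimes\Omega^{\tilde f})$. By Step 3 and Lemma 5(b), $X$ is a complex in $\mathbf M(W\otimes\Omega^{\tilde f})$.

Apply Theorem A and put $Y=\Theta X$. Then $Y\cong X$ in the derived category. The terms of $Y$ are $p$-permutation modules, and their vertex subpairs underlie members of $\mathcal S$. By (M3), for each $t=(R,\eta,U_t)\in\mathcal S$ we have
$$\eta Y(R)\cong(\mu_tX)[\tilde f(R)]\quad\text{in }D^b(kC_{G\times G'}(R)).\tag{6}$$

**Step 5. The complex $Y$ is a Rickard complex.**

The source and target of the action map $\rho:B\to\mathrm{End}_{kG'}(Y)$ consist of $p$-permutation $k(G\times G)$-modules with diagonal vertices. We apply Lemma 2 to its cone. It suffices to show that $\varepsilon_1\rho(T)\varepsilon$ is a quasi-isomorphism whenever
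$$T=\{(\theta(u),u):u\in Q\},$$
where $Q\le G$ is a $p$-subgroup, $\theta:Q\to G$ is injective, and $\varepsilon,\varepsilon_1$ are blocks of $C_G(Q)$ and $C_G(\theta Q)$.

Apply Lemma 8 to $Y$ and to $Y$ with the action of $Q$ twisted by $\theta$. It shows that the target of $\varepsilon_1\rho(T)\varepsilon$ is
$$\prod_{\varphi,\varepsilon'}\mathrm{Hom}_{kC_{G'}(\varphi Q)}\Bigl((\varepsilon\otimes\varepsilon')Y(\Delta\varphi),\ (\varepsilon_1\otimes\varepsilon')Y(\Delta(\varphi\theta^{-1}))\Bigr).$$

If a factor is nonzero, then its two subpairs underlie members of $\mathcal S$ lying over the same $e'$-subpair $(\varphi Q,\varepsilon')$. By Step 1 they are $G$-conjugate. So $\theta$ is conjugation by some $g\in G$ with $\varepsilon_1={}^g\varepsilon$. The same conclusion holds if the source $\varepsilon_1B(T)\varepsilon$ is nonzero.

After conjugating, we may therefore assume that $\theta$ is the inclusion and that $\varepsilon_1=\varepsilon$. We may also assume that $(Q,\varepsilon)$ is an $e$-subpair, since otherwise both sides vanish.

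Only one factor remains. It belongs to the triple $t=(\Delta\varphi,\eta,U_t)\in\mathcal S$ over $(Q,\varepsilon)$, and our map is the action map
$$kC_G(Q)\varepsilon\longrightarrow\mathrm{End}_{kC_{G'}(\varphi Q)}\bigl(\eta Y(\Delta\varphi)\bigr).$$
Both $\eta Y(\Delta\varphi)$ and $\mu_tX$ consist of projective $kC_{G'}(\varphi Q)$-modules, so their endomorphism complexes compute derived endomorphisms. Whether the action map is a quasi-isomorphism thus depends only on the class of the complex, up to shift, in the derived category of bimodules. By (4) and (6), it is a quasi-isomorphism.

So $\rho$ is a homotopy equivalence. The same argument applies with $G$ and $G'$ interchanged. Hence $Y$ is a splendid Rickard complex. The last assertion of Theorem C(2) is (D2). ∎
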